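\documentclass[journal, onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\smin}{\sigma_{\min}^2}
\newcommand{\smax}{\sigma_{\max}^2}
\newcommand{\rS}{\rho_{\mathrm{VLSF}}}
\newcommand{\rF}{\rho_{\mathrm{VLF}}}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of Second-Order Achievability for\\
Variable-Length Feedback Coding With\\ Bandit Channel Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yavas (2026) proves two second-order achievability bounds for variable-length coding over $K$ Gaussian channels with unknown noise variances, where the receiver chooses the channel. One bound is for stop-feedback codes and the other for codes with full feedback. We obtain both from a single short argument. Our codes use a Gaussian codebook, explore in one batch, and decode with a plug-in variance estimate that may depend on later outputs. With full feedback, the transmitter also sends two on--off control symbols. The analysis needs only the Chernoff bound, Ville's inequality, and Lorden's inequality. It recovers the stop-feedback bound and strengthens the full-feedback bound: the universal-decoding term disappears from the coefficient of $\log N$, where $N$ is the average decoding time, and only the channel-exploration term remains.
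\end{abstract}

\section{Introduction}

A variable-length feedback (VLF) code lets the receiver decide when to stop listening. For a channel of capacity $C$, an average decoding time $N$, and an error probability $\epsilon$, the logarithm of the largest number of messages $M$ grows as $\frac{NC}{1-\epsilon}$, and the finer question is the coefficient of $\log N$. Yavas~\cite{yavas2026} recently bounded this coefficient for a receiver that must find the best of several unknown channels while it decodes. This paper gives a short route to those bounds.

\subsection{VLF Literature}

For discrete memoryless channels, Polyanskiy \emph{et al.}~\cite{ppv} prove that the best codes satisfy
\begin{align}
 \frac{NC}{1-\epsilon}-\log N-O(1)\leq\log M\leq\frac{NC}{1-\epsilon}+O(1).
 \label{eq:ppv}
\end{align}
Their code stops at time zero with probability close to $\epsilon$, and otherwise waits until the information density of some message crosses a threshold. Its inputs do not depend on the outputs, so it is a variable-length stop-feedback (VLSF) code. Truong and Tan~\cite{truong} carry~\eqref{eq:ppv} over to the additive white Gaussian noise (AWGN) channel. Yavas and Tan~\cite{yavasTan} reduce the $\log N$ loss by placing a Yamamoto--Itoh confirmation~\cite{yamamoto} between a low and a high threshold. They also treat an AWGN channel of unknown variance, at an extra cost of $\frac12\log N$.

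An expected power constraint allows a transmitter with feedback to signal a rare event very loudly. This idea underlies the super-exponential error bounds of Kramer~\cite{kramer} and of Gallager and Nakibo\u{g}lu~\cite{gallager}. We use it in the form given by Mirghaderi \emph{et al.}~\cite{mirghaderi}, where the transmitter is silent if a tentative decision is right and sends one large symbol if it is wrong.

\subsection{The VLF-Bandit Problem}

In the problem introduced in~\cite{yavas2026}, there are $K$ AWGN channels of unknown variances, and the receiver picks one of them for each use. Let $C_\star$ be the capacity of the best channel and $v_\star$ its output variance at unit power. Theorems~1 and~2 of~\cite{yavas2026} show that VLSF and VLF codes achieve, respectively,
\begin{align}
 \log M&\geq\frac{NC_\star}{1-\epsilon}-\left(1+\rS\right)\log N+o(\log N),
 \label{eq:known_vlsf}\\
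 \log M&\geq\frac{NC_\star}{1-\epsilon}-\left(\frac{1}{2v_\star^2}+\rF\right)\log N+o(\log N).
 \label{eq:known_vlf}
\end{align}
The channel-exploration terms $\rS$ and $\rF$ are defined in~\eqref{eq:rhoS} and~\eqref{eq:rhoF}.

The two proofs in~\cite{yavas2026} are separate and together use twelve lemmas. The first analyzes a ratio of likelihood mixtures along an adaptively chosen channel sequence. The second analyzes packets of Schalkwijk--Kailath (SK) transmission~\cite{sk} whose gains are learned as the packet proceeds, and must control the energy and the duration of each packet at a stopping time that is correlated with those gains. We know of no other proof of either bound.

\subsection{Multi-Armed Bandit Literature}

Lai and Robbins~\cite{lai} identify how often a uniformly good policy must sample a suboptimal arm. Sequential index rules attain their bound, among them the $\text{kl-UCB}^{++}$ rule~\cite{menard} used in~\cite{yavas2026}. Much less adaptivity suffices. Lattimore and Szepesv\'ari~\cite{lattimore} estimate the arms roughly, follow the allocation that these estimates prescribe, and switch to a safe policy if the new data contradict them. Jin \emph{et al.}~\cite{jin} attain the bound with a constant expected number of batches. Our channel selection follows this pattern, and we prove what we need about it directly.

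\subsection{Contributions}

We prove~\eqref{eq:known_vlsf}, and we prove~\eqref{eq:known_vlf} without the term $\frac{1}{2v_\star^2}$. Three observations keep the argument short.
\begin{enumerate}
\item A wrong codeword is independent of the whole sequence of outputs that it is compared with. The decoder may therefore score a symbol with a variance estimated from \emph{later} outputs. We let two blocks supply each other's estimate, as in statistical cross-fitting~\cite{schick,wasserman}. The scores are then ordinary random walks, and no mixture is needed.
\item With full feedback, the transmitter knows the noise. It can check the pilot estimates against noise samples itself and report the verdict in one on--off symbol. A second such symbol confirms the decision. These two symbols replace the SK packets.
\item Exploration is a single batch whose lengths and powers are fixed by the pilots. Its energy is balanced within the batch, so the power constraint is nearly automatic.
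\end{enumerate}

From~\cite{yavas2026} we take the problem, the exploration powers, and the ideas of comparing channels by noise samples and of spending the saved energy on the best channel. Threshold decoding and stopping at time zero come from~\cite{ppv}, and the two-threshold structure from~\cite{yavasTan}. Our score is a mismatched information density~\cite{merhav}. Variance estimates computed from the outputs also appear in~\cite{yavasTan,mahmood}. No lemma of~\cite{yavas2026} is used.

The theorems of~\cite{yavas2026} are phrased for the particular schemes built there. We prove their achievability statements for the same code classes, constraints, and instances, but with different schemes, and we do not reanalyze the original ones.

\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model. Section~\ref{sec:scheme} builds the codes, and Section~\ref{sec:main} states the theorems. Section~\ref{sec:common} proves the bounds that the two codes share, and Section~\ref{sec:proof} deduces the theorems from them.

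\section{Notation and Preliminaries}\label{sec:notation}

Logarithms are natural. We write $[n]$ for $\{1,\dots,n\}$, $x^+$ for $\max\{x,0\}$, and $\phi_v$ for the $\mc N(0,v)$ density. The \emph{mean square} of a finite list is the average of the squares of its entries. A rule that admits several choices takes the smallest index. Put
\begin{align}
 C(x)\triangleq\frac12\log(1+x),\qquad
 d(u\|v)\triangleq\frac12\left(\frac uv-1-\log\frac uv\right).
\end{align}
The divergence $d(u\|v)$ depends only on $\frac uv$ and grows as this ratio moves away from one. For $u$ and $v$ in a compact subset of $(0,\infty)$, it lies between two positive multiples of $(u-v)^2$.

\section{Problem Formulation}\label{sec:problem}

\subsection{Channel Model and Code Definition}

Fix $K\geq1$ and a known interval $\mc I=[\smin,\smax]\subset(0,\infty)$, and let $\Pi$ be the projection onto $\mc I$. An \emph{instance} is a vector $(\sigma_1^2,\dots,\sigma_K^2)\in\mc I^K$ with a unique smallest entry. If channel $A_t$ is used at time $t$ with input $X_t$, the output is $Y_t=X_t+Z_t$, where $Z_t\sim\mc N(0,\sigma_{A_t}^2)$ given $A_t$, $X_t$, and the past.

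\begin{definition}[{\cite[Sec.~III]{yavas2026}}]\label{def:code}
Let the message $W$ be uniform on $[M]$, and let $U$ be a random variable independent of $W$ and known to both terminals. A \emph{VLF-Bandit code} specifies, without reference to the instance, the law of $U$ and
\begin{enumerate}
\item channel choices $A_t$ that are functions of $(U,A^{t-1},Y^{t-1})$;
\item inputs $X_t$ that are functions of $(U,W,A^t,Y^{t-1})$;
\item a stopping time $\tau\geq0$ of the filtration $\sigma(U,A^t,Y^t)$, and a decision $\widehat W$ that is a function of $(U,A^\tau,Y^\tau)$.
\end{enumerate}
It is a \emph{VLSF-Bandit code} if each $X_t$ is a function of $(U,W)$ alone. It is an $(N,M,\epsilon,K)$ code at a given instance if $\E{\tau}\leq N$ at that instance and
\begin{align}
 \Prob{\widehat W\neq W}\leq\epsilon,\qquad
 \E{\sum_{t=1}^{\tau}X_t^2}\leq\E{\tau}
 \label{eq:constraints}
\end{align}
at \emph{every} instance.
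\end{definition}

\subsection{Instance-Dependent Quantities}

Let $k^\star$ be the channel of smallest variance, and put $\sigma_\star^2\triangleq\sigma_{k^\star}^2$, $v_\star\triangleq1+\sigma_\star^2$, and $C_\star\triangleq C(1/\sigma_\star^2)$. Define
\begin{align}
 r_k(p)\triangleq C_\star-C\left(\frac{p}{\sigma_k^2}\right)-\frac{1-p}{2v_\star},
 \qquad P_k^\star\triangleq\left(v_\star-\sigma_k^2\right)^+.
 \label{eq:rk}
\end{align}
Thus $r_k(p)$ is the information lost by using channel $k$ at power $p$, after crediting the saved energy at the rate $\frac1{2v_\star}$ that it earns on the best channel. The channel-exploration terms of~\cite{yavas2026} are
\begin{align}
 \rS&\triangleq\sum_{k\neq k^\star}\frac{r_k(1)}{d(1+\sigma_k^2\|1+\sigma_\star^2)},
 \label{eq:rhoS}\\
 \rF&\triangleq\sum_{k\neq k^\star}\frac{r_k(P_k^\star)}{d(\sigma_k^2\|\sigma_\star^2)}.
 \label{eq:rhoF}
\end{align}

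\section{Coding Schemes}\label{sec:scheme}

Fix $\epsilon\in(0,1)$ and a large integer $M$. Both schemes use the parameters
\begin{gather}
 \psi\triangleq\log\log M,\qquad \delta\triangleq\psi^{-1/4},\qquad
 \ell_1\triangleq\lceil\delta\psi\rceil,\qquad
 \ell_2\triangleq\lceil\psi/\delta\rceil,\qquad
 \ell_3\triangleq\lceil\delta\log M\rceil,\\
 \gamma_1\triangleq\log M+\log\psi,\qquad
 \gamma_2\triangleq\log M+\psi,\qquad
 \epsilon_0\triangleq\epsilon-\frac{3}{\log M}.
\end{gather}
Note that $\ell_1\ll\psi\ll\ell_2$ and $\ell_3\ll\log M$.

\subsection{Common Components}

The variable $U$ consists of a coin and of independent $\mc N(0,1)$ symbols $c_i(m)$, $i\geq1$, $m\in[M]$. With probability $\epsilon_0$, the coin makes the receiver stop at time zero and output~$1$. Otherwise the terminals follow the steps below. In a \emph{coded use at power $p$}, the input is $\sqrt p\,c_i(W)$, where $i$ is the serial number of this use among all coded uses. A constant $a\in\{0,1\}$, the powers $P_k$, and the test samples depend on the scheme and are specified in Sections~\ref{sec:vlsf} and~\ref{sec:vlf}.

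\subsubsection{Pilots}
Each channel $k$ is used $\ell_1$ times with input zero. Let $\hat s_k$ be the mean square of its outputs, projected onto $\mc I$. Call $L\triangleq\argmin_k\hat s_k$ the \emph{leader}, and set
\begin{align}
 \hat u_k\triangleq a+\hat s_k,\qquad
 n_k\triangleq\min\left\{\ell_2,\left\lceil\frac{\psi}{d(\hat u_k\|\hat u_L)}\right\rceil\right\},
 \label{eq:nk}
\end{align}
with $\psi/0=\infty$. In particular, $n_L=\ell_2$.

\subsubsection{Exploration}
Each channel $k$ receives $n_k$ coded uses at a power $P_k\in[0,K]$. The powers are functions of the pilot outputs and satisfy
\begin{align}
 \sum_{k=1}^Kn_k(1-P_k)=0.
 \label{eq:balance}
\end{align}
Each of these uses yields a \emph{test sample}. Given the pilots, the test samples of channel $k$ are independent $\mc N(0,u_k)$ variables, where $u_k\triangleq a+\sigma_k^2$. Let $\bar u_k$ be their mean square. The \emph{test passes} if $|\bar u_k-\hat u_k|\leq2\delta$ for all $k$.

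If the receiver is told that the test has passed, it sets $J=L$. Otherwise it \emph{falls back}: each channel receives $\ell_2$ further coded uses at power one, and $J$ is the channel whose new outputs have the smallest mean square.

\subsubsection{Commitment}
All remaining coded uses are on channel $J$ at power one. The first $2\ell_3$ of them form two consecutive blocks of length $\ell_3$. For $b\in\{1,2\}$, let $\tilde s_b\triangleq\Pi(V_b-1)$, where $V_b$ is the mean square of the outputs of block $b$. Let $t_0$ be the time at which block~2 ends.

\subsubsection{Scores}
For a power $p$ and an assumed noise variance $s$, define
\begin{align}
 \imath_{p,s}(x,y)\triangleq\log\frac{\phi_s(y-\sqrt p\,x)}{\phi_{p+s}(y)}
 =C\left(\frac ps\right)-\frac{(y-\sqrt p\,x)^2}{2s}+\frac{y^2}{2(p+s)}.
 \label{eq:density}
\end{align}
A coded use \emph{scored with $(p,s)$} contributes $\imath_{p,s}(x,y)$ to message $m$, where $x$ is the symbol of codeword $m$ for that use and $y$ is the output. For $i\geq0$, the \emph{main score} $S_i(m)$ is the sum of the contributions of
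\begin{itemize}
\item the $n_k$ exploration uses of each channel $k$, scored with $(P_k,\hat s_k)$;
\item block~1, scored with $(1,\tilde s_2)$;
\item block~2 and the first $i$ coded uses after $t_0$, scored with $(1,\tilde s_1)$.
\end{itemize}
Fallback uses are not scored. The \emph{backup score} $S_i'(m)$ is the sum of the contributions of the first $i$ coded uses after $t_0$ alone, scored with $(1,\smax)$. It guarantees progress when $\tilde s_1$ is poor. Message $m$ \emph{reaches} the level $\gamma$ at step $i$ if $\max\{S_i(m),S_i'(m)\}\geq\gamma$.

\subsection{VLSF-Bandit Scheme}\label{sec:vlsf}

Take $a=1$ and $P_k=1$ for all $k$. The test samples are the outputs, so the receiver runs the test itself. It stops at the first step at which some message reaches $\gamma_2$, and outputs that message. The input is zero for $t\leq K\ell_1$ and $c_{t-K\ell_1}(W)$ afterwards, so this is a VLSF-Bandit code.

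\subsection{VLF-Bandit Scheme}\label{sec:vlf}

Take $a=0$ and
\begin{align}
 P_k\triangleq(1+\hat s_L-\hat s_k)^+\quad(k\neq L),\qquad
 P_L\triangleq1+\frac1{\ell_2}\sum_{k\neq L}n_k(1-P_k).
 \label{eq:powers}
\end{align}
These powers lie in $[0,K]$ and satisfy~\eqref{eq:balance}. The test samples are the noise values $Y_t-X_t$, which the transmitter learns through feedback.

In a \emph{control use}, the receiver selects channel~1, and the transmitter sends either zero or an \emph{alarm} of amplitude $\alpha\triangleq\sqrt{8\smax\psi}$. The receiver \emph{hears an alarm} if the output exceeds $\frac\alpha2$. Whatever the past and the input, the Gaussian tail bound gives
\begin{align}
 \Prob{\text{the control use is misheard}}\leq\exp\left\{-\frac{\alpha^2}{8\smax}\right\}=\frac1{\log M}.
 \label{eq:alarm}
\end{align}
There are two control uses.
\begin{enumerate}
\item \emph{Verdict.} After the exploration uses, the transmitter sends an alarm if and only if the test fails. The receiver falls back if and only if it hears an alarm.
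\item \emph{Confirmation.} At the first step at which some message reaches $\gamma_1$, that message becomes the tentative decision. The transmitter sends an alarm if and only if this decision is wrong. If the receiver hears no alarm, it stops and outputs the tentative decision. Otherwise it applies the stopping and decoding rule of Section~\ref{sec:vlsf}.
\end{enumerate}
The receiver acts only on $U$ and the outputs, and the transmitter can reproduce its actions by feedback. Hence this is a VLF-Bandit code.

\section{Main Results}\label{sec:main}

\begin{theorem}[VLSF-Bandit achievability]\label{thm:vlsf}
Fix $\epsilon\in(0,1)$, $K\geq1$, and $\mc I$. For all sufficiently large $M$, the scheme in Section~\ref{sec:vlsf} satisfies~\eqref{eq:constraints} at every instance. At each instance, its average decoding time $N$ satisfies, as $M\to\infty$,
\begin{align}
 \log M\geq\frac{NC_\star}{1-\epsilon}-(1+\rS)\log N-O\bigl((\log N)^{3/4}\bigr).
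 \label{eq:main_vlsf}
\end{align}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof_vlsf}.\end{IEEEproof}

\begin{theorem}[VLF-Bandit achievability]\label{thm:vlf}
Fix $\epsilon\in(0,1)$, $K\geq1$, and $\mc I$. For all sufficiently large $M$, the scheme in Section~\ref{sec:vlf} satisfies~\eqref{eq:constraints} at every instance. At each instance, its average decoding time $N$ satisfies, as $M\to\infty$,
\begin{align}
 \log M\geq\frac{NC_\star}{1-\epsilon}-\rF\log N-O\bigl((\log N)^{3/4}\bigr).
 \label{eq:main_vlf}
\end{align}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof_vlf}.\end{IEEEproof}

Theorem~\ref{thm:vlsf} gives~\eqref{eq:known_vlsf}. Theorem~\ref{thm:vlf} implies~\eqref{eq:known_vlf}, improves it by $\frac1{2v_\star^2}\log N$, and does not require $M$ to be a power of two as~\cite[Th.~2]{yavas2026} does. For the variances $(1,2)$, the magnitude of the coefficient falls from about $0.754$ to about $0.629$. For $K=1$ it falls to zero, which is optimal by the converse in~\cite{truong} and~\cite[Sec.~V-B]{yavas2026}.

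The removed term has a simple origin. An SK transmitter needs the noise variance to set its gain, so it must use a causal estimate, and it loses order $\frac1n$ nats at step $n$. A Gaussian codebook has the right power at every variance. Only the decoder needs an estimate, and the decoder can wait for a good one.

\section{Proof of the Common Bounds}\label{sec:common}

This section treats both schemes at once, with $\rho$ standing for $\rS$ or $\rF$ accordingly. Until the last step of each theorem's proof, we condition on not stopping at time zero, and $M$ is large. The constants $c>0$ and those in $O(\cdot)$ depend neither on $M$ nor on the realization. They, and the meaning of ``large,'' may depend on the instance, except in statements called \emph{uniform}.

We attach an independent standard Gaussian variable to each pilot, each coded use, and each control use, and scale it to obtain the noise of that use. We also let the coded uses continue forever after the receiver stops. Let $\mc H$ be the $\sigma$-field generated by $W$, the transmitted codeword, and all these noise variables except that of the confirmation. The wrong codewords and the confirmation affect only the final decision and its time. Hence the outputs of the coded uses, the quantities $n_k,P_k,\hat s_k,J,\tilde s_1,\tilde s_2,t_0$, and the scores of $W$ are all $\mc H$-measurable.

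\subsection{Supporting Lemmas}

The first lemma lists the classical results that we use.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Chernoff bound.)} Let $V$ be the mean square of $n$ independent $\mc N(0,u)$ variables. Then $\Prob{V\geq x}\leq e^{-nd(x\|u)}$ for $x\geq u$, and $\Prob{V\leq x}\leq e^{-nd(x\|u)}$ for $0<x\leq u$.
\item[(b)] \emph{(Ville's inequality~\cite{ville}.)} A non-negative martingale of mean one ever attains a value of at least $x>0$ with probability at most $\frac1x$.
\item[(c)] \emph{(Lorden's inequality~\cite{lorden}, with Wald's identity.)} Let $\xi_1,\xi_2,\dots$ be independent and identically distributed (i.i.d.) with mean $\mu>0$ and finite second moment. For $x\in\mathbb R$, the first $\nu\geq0$ with $\xi_1+\dots+\xi_\nu\geq x$ satisfies $\mu\E{\nu}\leq x^++\E{\xi_1^2}/\mu$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mismatched information density]\label{lem:density}
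Let $p\in[0,K]$ and $s,\sigma^2\in\mc I$. Let $Y=\sqrt p\,X+Z$ with independent $X\sim\mc N(0,1)$ and $Z\sim\mc N(0,\sigma^2)$. Then $\imath_{p,s}(X,Y)$ has a uniformly bounded second moment, and its mean $\mu(p,s,\sigma^2)$ satisfies
\begin{gather}
 0\leq C(p/\sigma^2)-\mu(p,s,\sigma^2)\leq d(\sigma^2\|s)=O\bigl((s-\sigma^2)^2\bigr),
 \label{eq:mismatch}\\
 \mu(1,\smax,\sigma^2)\geq C(1/\smax).
 \label{eq:backup}
\end{gather}
Moreover, for all real $x$ and $y$,
\begin{align}
 \E{\exp\{\imath_{p,s}(X,y)\}}=1,\qquad
 \imath_{p,s}(x,y)\leq C(p/s)+\frac{x^2}2.
 \label{eq:pointwise}
\end{align}
\end{lemma}

\begin{IEEEproof}
By~\eqref{eq:density}, $\imath_{p,s}(X,Y)$ is a quadratic polynomial in Gaussian variables with bounded coefficients and variances, and
\begin{align}
 \mu(p,s,\sigma^2)
 =C\left(\frac ps\right)-\frac{\sigma^2}{2s}+\frac{p+\sigma^2}{2(p+s)}
 =C\left(\frac p{\sigma^2}\right)-d(\sigma^2\|s)+d(p+\sigma^2\|p+s).
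\end{align}
The ratio $\frac{p+\sigma^2}{p+s}$ lies between $\frac{\sigma^2}s$ and one. So the second expression gives~\eqref{eq:mismatch}, and the first, with $s=\smax\geq\sigma^2$, gives~\eqref{eq:backup}. The identity in~\eqref{eq:pointwise} says that $\E{\phi_s(y-\sqrt p\,X)}=\phi_{p+s}(y)$. The inequality follows from the Cauchy--Schwarz bound $y^2\leq(s+p)\bigl(\frac{(y-\sqrt p\,x)^2}s+x^2\bigr)$.
\end{IEEEproof}

\subsection{Wrong-Message Error Control}

\begin{lemma}[Wrong messages]\label{lem:wrong}
At every instance and for every $\gamma$,
\begin{align}
 \Prob{\text{some }m\neq W\text{ ever reaches }\gamma\mid\mc H}\leq2Me^{-\gamma}.
\end{align}
\end{lemma}

\begin{IEEEproof}
Given $\mc H$, the output and the pair $(p,s)$ in every term of every score are constants, while the symbols of a wrong codeword are i.i.d.\ $\mc N(0,1)$. By~\eqref{eq:pointwise}, $e^{S_i(m)}$ and $e^{S_i'(m)}$ are then products of independent factors of mean one, and hence martingales in $i$. Apply Ville's inequality to each, and take a union bound.
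\end{IEEEproof}

\subsection{Channel Selection}

Put $\mu_k\triangleq\mu(P_k,\hat s_k,\sigma_k^2)$. The information lost in exploration is
\begin{align}
 R\triangleq\sum_{k=1}^Kn_k(C_\star-\mu_k).
\end{align}

\begin{lemma}[Channel selection]\label{lem:select}
We have
\begin{align}
 \Prob{\text{the test fails}}&\leq4K\exp\{-c\psi^{1/4}\}\quad\text{uniformly},
 \label{eq:fail}\\
 \E{R}&\leq\rho\psi+O(\psi^{3/4}),
 \label{eq:regret}\\
 \Prob{J\neq k^\star}&=O\left(\frac1{\log M}\right).
 \label{eq:wrongJ}
\end{align}
\end{lemma}

\begin{IEEEproof}
\emph{Proof of~\eqref{eq:fail}.} Let $\mc E$ be the event that $|\hat u_k-u_k|\leq\delta$ and $|\bar u_k-u_k|\leq\delta$ for all $k$. The test passes on $\mc E$. The divergence in~\eqref{eq:nk} is at most $d(\smax\|\smin)$, so $n_k\geq\ell_1$ for uniformly large $M$. Projection onto $\mc I$ does not increase the distance to $\sigma_k^2$. The Chernoff bound, applied to the pilots and then to the test samples given the pilots, therefore yields
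\begin{align}
 \Prob{\mc E^{\mathrm c}}\leq4K\exp\{-c\ell_1\delta^2\}\leq4K\exp\{-c\psi^{1/4}\}
 \label{eq:good}
\end{align}
uniformly.

\emph{Proof of~\eqref{eq:regret}.} Write $u_\star\triangleq u_{k^\star}$. Let $p_k=1$ in the VLSF scheme and $p_k=P_k^\star$ in the VLF scheme, so that $\rho=\sum_{k\neq k^\star}r_k(p_k)/d(u_k\|u_\star)$. On $\mc E$, we have $L=k^\star$ and
\begin{align}
 n_k=\frac{\psi}{d(u_k\|u_\star)}+O(\delta\psi),\qquad P_k=p_k+O(\delta),\qquad k\neq k^\star.
\end{align}
Then~\eqref{eq:balance} gives $P_{k^\star}=1+O(\psi/\ell_2)=1+O(\delta)$. Since $r_{k^\star}(1)=r_{k^\star}'(1)=0$, it follows that $r_{k^\star}(P_{k^\star})=O(\delta^2)$. Also $\mu_k\geq C(P_k/\sigma_k^2)-O(\delta^2)$ by~\eqref{eq:mismatch}. By~\eqref{eq:balance}, the last term of~\eqref{eq:rk} contributes zero to $\sum_kn_kr_k(P_k)$. Hence, on $\mc E$,
\begin{align}
 R\leq\sum_{k=1}^Kn_kr_k(P_k)+O(\ell_2\delta^2)
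 =\rho\psi+O(\delta\psi+\ell_2\delta^2)=\rho\psi+O(\psi^{3/4}).
\end{align}
Off $\mc E$ we have $R=O(\ell_2)$, which contributes $o(1)$ by~\eqref{eq:good}.

\emph{Proof of~\eqref{eq:wrongJ}.} Assume $K\geq2$. A wrong $J$ requires a misheard verdict, a fallback that picks a wrong channel, or a test that passes with $L\neq k^\star$. The first event has probability at most $\frac1{\log M}$ by~\eqref{eq:alarm}. The second has probability $O(e^{-c\ell_2})$ by the Chernoff bound, and $e^{-c\ell_2}=o(e^{-\psi})=o(\frac1{\log M})$.

For the third, let $4g\triangleq\min_{k\neq k^\star}(u_k-u_\star)>0$, and take $M$ so large that $2\delta\leq g$. Condition on pilots for which $L\neq k^\star$. There are two cases.

If $\hat u_L\leq u_\star+2g$, passing requires $\bar u_L\leq u_\star+3g\leq u_L-g$. As $n_L=\ell_2$, this has probability at most $e^{-c\ell_2}$.

If $\hat u_L>u_\star+2g$, passing requires $\bar u_{k^\star}\geq x\triangleq\hat u_{k^\star}-2\delta$. Since $\hat u_{k^\star}\geq\hat u_L$, we have $x\geq u_\star+g$ and
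\begin{align}
 \frac x{u_\star}\geq\frac{\hat u_{k^\star}-2\delta}{\hat u_L-2\delta}\geq\frac{\hat u_{k^\star}}{\hat u_L}\geq1.
\end{align}
So $d(x\|u_\star)$ is at least as large as both $d(u_\star+g\|u_\star)$ and $d(\hat u_{k^\star}\|\hat u_L)$. By~\eqref{eq:nk},
\begin{align}
 n_{k^\star}d(x\|u_\star)\geq\min\{\ell_2\,d(u_\star+g\|u_\star),\,\psi\}=\psi
\end{align}
for large $M$. The Chernoff bound limits the probability of passing to $e^{-\psi}=\frac1{\log M}$.
\end{IEEEproof}

\subsection{True-Message Score}

Let $\nu(\gamma)$ be the first step $i\geq0$ at which $W$ reaches $\gamma$.

\begin{lemma}[True message]\label{lem:true}
For $\gamma\in\{\gamma_1,\gamma_2\}$, the mean of $\nu(\gamma)$ is finite at every instance, and
\begin{align}
 C_\star\E{t_0+\nu(\gamma)}\leq\gamma+\rho\psi+O(\psi^{3/4}).
 \label{eq:true}
\end{align}
\end{lemma}

\begin{IEEEproof}
Write $\nu=\nu(\gamma)$ and $S_0=S_0(W)$. Let $\mc F$ be generated by $W$ and by the symbols of its codeword and the noise variables used up to time $t_0$. Given $\mc F$, both scores of $W$ are random walks with i.i.d.\ increments. Lemma~\ref{lem:tools}(c) and~\eqref{eq:backup}, applied to the backup score, give uniformly
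\begin{align}
 \E{\nu\mid\mc F}=O(\log M).
 \label{eq:crude}
\end{align}

The main score has drift $C_\star-\lambda$, where $\lambda\triangleq C_\star-\mu(1,\tilde s_1,\sigma_J^2)\geq0$. Given $J$, the mean square error of $\tilde s_1$ is at most $2(1+\smax)^2/\ell_3$. So~\eqref{eq:mismatch} and~\eqref{eq:wrongJ} give
\begin{align}
 \E{\lambda}\leq C_\star\Prob{J\neq k^\star}+O\left(\E{(\tilde s_1-\sigma_J^2)^2}\right)=O(1/\ell_3).
 \label{eq:lambda}
\end{align}
If $\lambda\leq\frac{C_\star}2$, Lemma~\ref{lem:tools}(c) yields $(C_\star-\lambda)\E{\nu\mid\mc F}\leq(\gamma-S_0)^++O(1)$. Otherwise $C_\star<2\lambda$. In both cases, \eqref{eq:crude} shows that
\begin{align}
 C_\star\E{\nu\mid\mc F}\leq(\gamma-S_0)^++O(1)+\lambda\cdot O(\log M).
 \label{eq:conditional}
\end{align}

To remove the positive part, note that at most $n\triangleq2K\ell_2+2\ell_3=o(\log M)$ coded uses occur by time $t_0$. By~\eqref{eq:pointwise}, $S_0\leq O(n)+\frac12\sum_{i\leq n}c_i(W)^2$. Since $z^+\leq2e^{z/2}$ and $\E{\exp\{c_i(W)^2/4\}}=\sqrt2$, we get $\E{(S_0-\gamma)^+}\leq\exp\{O(n)-\frac\gamma2\}=o(1)$. Now $(\gamma-S_0)^+=\gamma-S_0+(S_0-\gamma)^+$, so averaging~\eqref{eq:conditional} with~\eqref{eq:lambda} gives
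\begin{align}
 C_\star\E{\nu}\leq\gamma-\E{S_0}+O(1/\delta).
 \label{eq:nu}
\end{align}

Given the pilots, an exploration use of channel $k$ contributes $\mu_k$ to $S_0$ on average. Given $J$, the two blocks are independent and identically distributed, and each is scored with the estimate from the other. Therefore
\begin{align}
 \E{S_0}=\E{\sum_kn_k\mu_k}+2\ell_3\bigl(C_\star-\E{\lambda}\bigr).
 \label{eq:S0}
\end{align}
The pilots and the verdict take $O(\psi^{3/4})$ uses. The fallback takes $K\ell_2$ uses, which is $o(1)$ on average by~\eqref{eq:alarm} and~\eqref{eq:fail}. Hence
\begin{align}
 \E{t_0}=\E{\sum_kn_k}+2\ell_3+O(\psi^{3/4}).
 \label{eq:t0}
\end{align}
Combining~\eqref{eq:nu}--\eqref{eq:t0} gives $C_\star\E{t_0+\nu}\leq\gamma+\E{R}+2\ell_3\E{\lambda}+O(\psi^{3/4})$. Now apply~\eqref{eq:regret} and~\eqref{eq:lambda}.
\end{IEEEproof}

\section{Proof of the Main Results}\label{sec:proof}

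In both schemes, the receiver stops almost surely by Lemma~\ref{lem:true}. The power of the $i$-th coded use, and whether that use occurs before the receiver stops, are independent of $c_i(W)$. The exploration uses are always completed and satisfy~\eqref{eq:balance}, and all other coded uses have power one. So the expected energy of the coded uses equals their expected number, which is at most $\E{\tau}-K\ell_1$. The pilots use no energy. Consequently,
\begin{align}
 \E{\sum_{t=1}^\tau X_t^2}\leq\E{\tau}-K\ell_1+\alpha^2\,\E{\text{number of alarms sent}}.
 \label{eq:energy}
\end{align}

\subsection{Proof of Theorem~\ref{thm:vlsf}}\label{sec:proof_vlsf}

\subsubsection{Error probability and power}
An error requires a wrong message to reach $\gamma_2$, which has probability at most $\frac2{\log M}$ by Lemma~\ref{lem:wrong}. No alarms are sent, so~\eqref{eq:energy} gives the power constraint.

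\subsubsection{Average decoding time}
Since $\tau\leq t_0+\nu(\gamma_2)$, Lemma~\ref{lem:true} gives
\begin{align}
 C_\star\E{\tau}\leq\log M+\kappa\psi+O(\psi^{3/4})
 \label{eq:time}
\end{align}
with $\kappa=1+\rS$.

\subsubsection{Second-order expansion}
We now include the stop at time zero. A conditional error probability of at most $\frac3{\log M}$ becomes an overall error probability of at most $\epsilon_0+\frac3{\log M}=\epsilon$. The expected energy and the expected time are both multiplied by $1-\epsilon_0$. Thus~\eqref{eq:constraints} holds at every instance for uniformly large $M$. The average decoding time is $N=(1-\epsilon+\frac3{\log M})\E{\tau}$, where $\E{\tau}$ is the conditional mean in~\eqref{eq:time}, so
\begin{align}
 \frac{NC_\star}{1-\epsilon}\leq\log M+\kappa\psi+O(\psi^{3/4}).
\end{align}
Finally, $\ell_3\leq\E{\tau}=O(\log M)$ gives $\log N=\psi+O(\log\psi)$. Replacing $\psi$ by $\log N$ proves~\eqref{eq:main_vlsf}.\hfill\IEEEQED

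\subsection{Proof of Theorem~\ref{thm:vlf}}\label{sec:proof_vlf}

Let $\mc B$ be the event that a wrong message ever reaches $\gamma_1$. The tentative decision is correct outside $\mc B$, and Lemma~\ref{lem:wrong} gives $\Prob{\mc B\mid\mc H}\leq\frac2\psi$.

\subsubsection{Error probability and power}
An error requires a misheard confirmation or a wrong message that reaches $\gamma_2$. By~\eqref{eq:alarm} and Lemma~\ref{lem:wrong}, its probability is at most $\frac3{\log M}$. An alarm is sent only for a failed test or on $\mc B$. By~\eqref{eq:fail}, the last term of~\eqref{eq:energy} is therefore at most
\begin{align}
 8\smax\psi\left(4K\exp\{-c\psi^{1/4}\}+\frac2\psi\right)=O(1)
\end{align}
uniformly. This is below $K\ell_1$ for uniformly large $M$, so the power constraint holds at every instance.

\subsubsection{Average decoding time}
If no alarm is heard at the confirmation, then $\tau\leq t_0+\nu(\gamma_1)+1$. Otherwise $\tau\leq t_0+\nu(\gamma_2)+1$. Hearing an alarm there requires $\mc B$ or a confirmation noise above $\frac\alpha2$, and that noise is independent of $\mc H$. Given $\mc H$, an alarm is thus heard with probability at most $\frac2\psi+\frac1{\log M}\leq q\triangleq\frac3\psi$. The times $t_0$ and $\nu(\gamma_1)\leq\nu(\gamma_2)$ are $\mc H$-measurable, so
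\begin{align}
 \E{\tau}\leq1+(1-q)\,\E{t_0+\nu(\gamma_1)}+q\,\E{t_0+\nu(\gamma_2)}.
\end{align}
Since $(1-q)\gamma_1+q\gamma_2\leq\log M+\log\psi+3$, Lemma~\ref{lem:true} gives~\eqref{eq:time} with $\kappa=\rF$.

\subsubsection{Second-order expansion}
The last step of Section~\ref{sec:proof_vlsf} applies with this value of $\kappa$ and yields~\eqref{eq:constraints} and~\eqref{eq:main_vlf}.\hfill\IEEEQED

\section{Conclusion}

One Gaussian random-coding argument yields both achievability bounds of~\cite{yavas2026}. It also shows that, with full feedback, not knowing the noise variance of the best channel costs nothing at order $\log N$.

Our full-feedback code scores all $M$ codewords, whereas the SK scheme of~\cite{yavas2026} is explicit and cheap to run. Our parameters are chosen for the asymptotic analysis, and we make no claim about short blocklengths. We have not proved a converse for $K\geq2$; Theorem~\ref{thm:vlf} shows that a converse for full feedback cannot have a coefficient of magnitude larger than $\rF$.

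\end{document}
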